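\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Essentially free $(3,2)$-automaton groups]{A short classification of
$(3,2)$-automaton groups acting essentially freely on the boundary of the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigorchuk and Savchuk determined, with the help of a computer, which 3-state
automata over a 2-letter alphabet generate groups acting essentially freely on
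the boundary of the binary tree. We give a short proof by hand. We also correct
one entry of their list: automaton 2193 generates the same group, up to
isomorphism, as automaton 891, and this group is not an index two extension of
the rank two lamplighter group.
\end{abstract}

\maketitle

\section{Introduction}

The states of an invertible automaton over the alphabet $\{0,1\}$ generate a
group of automorphisms of the binary rooted tree $T$. This group preserves the
uniform Bernoulli measure on the boundary $\partial T$. Its action is
\emph{essentially free} if the fixed points of each nontrivial element form a
null set. Such actions are used in computing spectra of Cayley graphs
\cite{KSS}. They are also a source of \emph{scale-invariant} groups \cite{NP},
that is, groups $G$ with a descending sequence of finite index subgroups
isomorphic to $G$ that intersect trivially.

Grigorchuk and Savchuk \cite{GS} found all essentially free actions defined by
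automata with three states, the \emph{$(3,2)$-automata}. They start from the 194
classes of such automata listed in \cite{BGK} and discard 137 of them using group
elements found by a computer. The other 57 classes are examined singly or in
small families. This step relies on the descriptions of groups in \cite{BGK}, on
presentations, and on further machine computations, and automaton 2193 requires a
long separate analysis.

The goal of this paper is to prove their theorem without the list of classes,
presentations or a computer. The numbering of automata and minimal symmetry are
recalled in Section~\ref{sec:notation}. We write $\LL=(\Z/2\Z)\wr\Z$ and
$BS(1,m)=\langle\alpha,\beta\mid\alpha^\beta=\alpha^m\rangle$.

\begin{theorem}\label{thm:main}
The group generated by a $(3,2)$-automaton acts essentially freely on
$\partial T$ if and only if the automaton is minimally symmetric to one whose
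number appears in brackets below. The corresponding groups are:
\begin{itemize}
\item the trivial group \textup{[1]};
\item $\Z/2\Z$ \textup{[1090, 1094, 5832]};
\item $(\Z/2\Z)^2$ \textup{[730, 734, 766, 770, 774, 2232, 2264, 2844, 2880]};
\item $(\Z/2\Z)^3$ \textup{[802, 806, 810, 2196, 2260]};
\item $\Z$ \textup{[731, 767, 768, 804, 1091, 2861, 2887]};
\item $\Z^2$ \textup{[771, 803, 807]};
\item $D_\infty$ \textup{[820, 824, 865, 919, 928, 932, 936, 2226, 2358, 2394,
2422, 2874]};
\item $\Z^2\rtimes(\Z/2\Z)$, with $\Z/2\Z$ acting by inversion
\textup{[2277, 2313, 2426]};
\item $BS(1,3)$ \textup{[870, 924]};
\item $BS(1,-3)$ \textup{[2294, 2320]};
\item $BS(1,3)\rtimes(\Z/2\Z)$, with $\Z/2\Z$ inverting $\alpha$ and fixing
$\beta$ \textup{[2372]};
\item $\LL$ \textup{[821, 839, 930, 2374, 2388]};
\item $\LL\rtimes(\Z/2\Z)$, with $\Z/2\Z$ inverting the canonical generators
\textup{[891, 2193]};
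\item the free group $F_3$ \textup{[2240]};
\item $(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$ \textup{[846]}.
\end{itemize}
The nontrivial finite groups and the last two groups are not scale-invariant.
All other groups in the list are scale-invariant.
\end{theorem}

This statement differs from \cite[Theorem 1.1]{GS} in one substantial point.
There the group of automaton 2193 is given as $\LL_{2,2}\rtimes(\Z/2\Z)$, where
$\LL_{2,2}=(\Z/2\Z)^2\wr\Z$. That description is incorrect, as we show in
Corollary~\ref{cor:not}, although the action is indeed essentially free. We have
also added the number 5832 for the degenerate automata in which every state
changes every letter. They are set aside at the outset in \cite{GS}.

The proof has two halves. For an essentially free action, the stabilizer of the
first level is the graph of an isomorphism between two subgroups. Two of the
three states act in the same way on the first level, and their sections then have
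one of four shapes. A few identities for each shape exclude every automaton that
is not listed. In the other direction, all listed automata except 846 and 2240
act by affine or semi-affine maps of a line over a local field. Essential
freeness, the isomorphism type and scale-invariance are all read off from these
maps.

Several of the ideas have earlier sources. The isomorphism between sections
underlies the Mikhailova systems of \cite{G,GS}. Affine descriptions are known
for the lamplighter group \cite{GNS}, for Baumslag--Solitar groups \cite{BS} and
for free abelian groups \cite{NS}; see \cite{SS,CV} for later developments.
Changing all outputs of an automaton, which nearly halves our list, is the
operation used in \cite{VV2} to relate the Aleshin and Bellaterra automata. The
isomorphism types were first found in \cite{BGK} and the works cited there,
except for 2193 and for 2372, which is due to \cite{GS}.

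Only one result on automaton groups is used without proof. It is quoted in
\cite{GS} as well, and it serves only to identify the last two groups of the
list.

\begin{theorem}[Vorobets and Vorobets \cite{VV1}; Muntyan and Savchuk, see
\cite{N,VV2}]\label{thm:quoted}
The Aleshin automaton $a=(b,c)\sigma$, $b=(c,b)\sigma$, $c=(a,a)$, which has
number \textup{2240}, generates $F_3$. The Bellaterra automaton $a=(c,c)\sigma$,
$b=(a,b)$, $c=(b,a)$, which has number \textup{846}, generates
$(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$.
\end{theorem}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tools} contains
three lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} explains the discrepancy with \cite{GS}.

\section{Groups generated by automata and notation}\label{sec:notation}

The vertices of $T$ are the finite binary words, and $\partial T$ is the set of
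infinite binary words. The \emph{sections} $g_0,g_1$ of $g\in\Aut(T)$ are defined
by $g(iw)=g(i)g_i(w)$, and iteration gives a section $g_v$ at every vertex $v$.
We call $g$ \emph{active} if it exchanges the vertices $0$ and $1$. We write
$g=(g_0,g_1)\sigma$ if $g$ is active and $g=(g_0,g_1)$ if not. Activity is a
homomorphism to $\Z/2\Z$. In a product $gh$ the element $g$ acts first, so pairs
are multiplied coordinatewise and $\sigma(g,h)=(h,g)\sigma$. The symbol $\circ$
denotes the usual composition of maps.

A $(3,2)$-automaton assigns to each of its states $g\in\{a,b,c\}$ a recursion
$g=(g_0,g_1)\sigma^{\varepsilon_g}$, where $g_0,g_1\in\{a,b,c\}$ and
$\varepsilon_g\in\{0,1\}$. The states define automorphisms of $T$. The group $G$
that they generate contains the sections of its elements, and each element has
only finitely many distinct sections. Read $a,b,c$ as the digits $0,1,2$ and put
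$[g]=g_0+3g_1$. The \emph{number} of the automaton \cite{BGK} is
\[
1+[a]+9[b]+81[c]+729(\varepsilon_a+2\varepsilon_b+4\varepsilon_c).
\]
The group of automaton number $n$ is denoted by $G_n$.

Let $s=(s,s)\sigma$ be the automorphism that changes every letter. Replacing the
states by their inverses reverses the pairs of sections of all active states.
Conjugating by $s$ reverses the pairs of all states. Two automata are
\emph{symmetric} if they are related by these operations and by renaming states.
Thus, up to symmetry, we may reverse the pairs of all active states and,
independently, those of all inactive states. Two automata are \emph{minimally
symmetric} if they become symmetric once states defining the same automorphism
are identified. In this case their groups are conjugate in $\Aut(T)$.

The \emph{complement} of an automaton has the same pairs of sections and the
opposite activities. Since $gs=(g_0s,g_1s)\sigma^{1+\varepsilon_g}$, its states
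define the automorphisms $as$, $bs$ and $cs$.

\section{Main tools}\label{sec:tools}

In this section $G$ is generated by a finite automaton over $\{0,1\}$. The
following criterion is known \cite{KSS,G}.

\begin{lemma}\label{lem:crit}
The action of $G$ is essentially free if and only if $G$ contains no element
$(1,h)$ or $(h,1)$ with $h\ne1$.
\end{lemma}

\begin{proof}
Such an element fixes half of $\partial T$. Suppose there is none, and let
$1\neq g\in G$. By induction on the length of $v$, we have $g_v\ne1$ for every
vertex $v$ fixed by $g$. Choose $l$ so that each of the finitely many nontrivial
sections of $g$ moves a vertex of level $l$. Then each fixed vertex of $g$ has at
most $2^l-1$ fixed descendants $l$ levels below it. So the fixed set of $g$ has
measure at most $(1-2^{-l})^k$ for every $k$.
\end{proof}

We write $g\to h$ if $(g,h)\in G$.

\begin{lemma}\label{lem:rules}
If $G$ acts essentially freely, then $\to$ is the graph of an isomorphism $\phi$
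between two subgroups of $G$. Moreover:
\begin{itemize}
\item[(R1)] if $(g,h)\sigma\in G$ and $(k,l)\sigma\in G$, then $gl\to hk$;
\item[(R2)] if $(g,h)\sigma\in G$ and $k\to l$, then $glg^{-1}\to hkh^{-1}$;
\item[(R3)] if $(k,l)$ commutes with $(g,h)\sigma$, then $l=hkh^{-1}$;
\item[(R4)] if an active and an inactive element of $G$ have the same pair of
sections, then $\sigma\in G$, and $g_0\to g_1\to g_0$ for all $g\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
The inactive elements of $G$ form a subgroup of $G\times G$, and both of its
projections are injective by Lemma~\ref{lem:crit}. The pair in (R1) is the
product of the two given elements. The pair in (R2) is $f(k,l)f^{-1}$ for
$f=(g,h)\sigma$, which also gives (R3). In (R4) the two elements differ by the
factor $\sigma$. Multiplying any $g\in G$ by $\sigma$ on one or both sides shows
that $(g_0,g_1)$ and $(g_1,g_0)$ lie in $G$.
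\end{proof}

Now let $K$ be a finite extension of the field $\Q_2$ of $2$-adic numbers, or the
field $\F_2((t))$. In the second case put $u=1+t$, and let $\xi\mapsto\bar\xi$ be
the isometric automorphism of $K$ with $\bar t=t/u$. It is an involution, and
$\bar u=u^{-1}$. Let $\Lambda$ be the group of maps $\xi\mapsto m\xi+v$ of $K$
with $m\ne0$, together with the maps $\xi\mapsto m\bar\xi+v$ if $K=\F_2((t))$. We
call $m$ the \emph{slope}, and we denote a map by its value at $\xi$. A
\emph{coding} is one of the following pairs $f_0,f_1\in\Lambda$:
\[
\begin{array}{lll}
\text{base $\pi$:}& f_i=\pi\xi+i,&
 0<|\pi|<1,\text{ with $\pi=t$ if $K=\F_2((t))$};\\
\text{folded:}& f_0=2\xi,\ f_1=1-2\xi,& K=\Q_2;\\
\text{twisted:}& f_i=t\bar\xi+i,& K=\F_2((t)).
\end{array}
\]

\begin{definition}
A \emph{model} of an automaton consists of a coding and a map $\hat g\in\Lambda$
for each state $g$, such that
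\begin{equation}\label{eq:model}
\hat g\circ f_i=f_{g(i)}\circ\widehat{g_i}\qquad(i=0,1).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:model}
If an automaton has a model, then $g\mapsto\hat g$ extends to an embedding of $G$
in $\Lambda$, and $G$ acts essentially freely.
\end{lemma}

\begin{proof}
The maps $f_i$ are contractions that preserve the unit ball of $K$. Hence
\[
\theta(i_1i_2\ldots)=\lim_{n\to\infty}f_{i_1}\circ\dots\circ f_{i_n}(\xi_n)
\]
exists and is the same for all bounded sequences $(\xi_n)$. We have
$\theta(iw)=f_i(\theta(w))$ and $|\theta(iw)-i|<1$. So $\theta(iw)$ determines
both $i$ and $\theta(w)$, and $\theta\colon\partial T\to K$ is injective.
Iterating \eqref{eq:model} gives $\hat g\circ\theta=\theta\circ g$ for each state
$g$.

The set $Y=\theta(\partial T)$ contains $0$, $1$ and $f_0(1)$, and $f_0(1)=t$ in
characteristic two. Since $\bar t\ne t$, only the identity of $\Lambda$ fixes $Y$
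pointwise. Therefore the states $g$ and the maps $\hat g$ satisfy the same
relations, which gives the embedding. If $g\in G$ is inactive and $g_i=1$, then
$f_i^{-1}\circ\hat g\circ f_i$ fixes $Y$ pointwise, so $g=1$. Now apply
Lemma~\ref{lem:crit}.
\end{proof}

In base $\pi$, for maps $\hat g=m\xi+v_g$ with a common slope, condition
\eqref{eq:model} reads
\begin{equation}\label{eq:base}
v_g+mi=\pi v_{g_i}+g(i)\qquad(i=0,1).
\end{equation}
In particular, $s$ has the model $\hat s=(1-\pi)^{-1}-\xi$. So a model of slope
$m$ in base $\pi$ also gives a model $\hat s\circ\hat g$ of the complement, of
slope $-m$.

\section{Proof of the main theorem}\label{sec:proof}

Table~\ref{tab} displays all automata of Theorem~\ref{thm:main} other than 1 and
5832. A cell describes an automaton in which $a$ is active and $b,c$ are
inactive. The column gives the sections of $a$, and the row gives those of $b$
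and $c$. An entry $n/n'$ means that this automaton has number $n$ and that its
complement is symmetric to automaton $n'$. A dash replaces an automaton that is
not in the list. The letters on the left refer to the shapes defined below. In
the last three rows $b$ and $c$ define the same automorphism.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccc|cccccc}
&$b$&$c$&$(a,a)$&$(b,a)$&$(c,a)$&$(b,b)$&$(c,b)$&$(c,c)$\\ \hline
D&$(b,b)$&$(a,a)$&766/2880&767/2422&768/2394&770/2260&771/2313&774/2232\\
D&$(c,c)$&$(a,a)$&802/2844&803/2426&804/2358&806/2264&807/2277&810/2196\\ \hline
C&$(a,b)$&$(b,a)$&&839/2374&&&&846/2240\\ \hline
P&$(a,c)$&$(b,a)$&865/2861&&&&870/2294&\\
P&$(a,b)$&$(c,a)$&919/2887&&&&924/2320&\\ \hline
E&$(b,b)$&$(c,a)$&928/2874&&930/2388&932/--&&936/2226\\
E&$(c,c)$&$(b,a)$&&--/2372&&&&891/2193\\ \hline
&$(a,a)$&$(a,a)$&730&731&&734&&\\
&$(b,a)$&$(b,a)$&820&821&&824&&\\
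&$(b,b)$&$(b,b)$&1090&1091&&1094&&
\end{tabular}
\medskip
\caption{The automata of Theorem~\ref{thm:main}}\label{tab}
\end{table}

\subsection{Reduction using the shapes of sections}

\begin{proposition}\label{prop:reduction}
If the group of a $(3,2)$-automaton acts essentially freely, then the automaton
is minimally symmetric to \textup{1}, to \textup{5832}, or to an automaton in
Table~\ref{tab}.
\end{proposition}

\begin{proof}
If all states have the same activity, then they all equal $1$ or all equal $s$.
This gives 1 and 5832. If there are just two distinct states, then one is active
and one is not. Up to reversal each has three possible pairs of sections, and we
obtain the last three rows of the table.

So assume that $a,b,c$ are distinct elements of $G$, and that $a$ differs in
activity from $b$ and $c$. Call $b$ and $c$ the \emph{twins}. The automaton has
\emph{type I} if $a$ is active and \emph{type II} if the twins are active. Let
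$(p,q)$ be the pair of sections of $a$.

Since $bc^{-1}=(b_0c_0^{-1},b_1c_1^{-1})\ne1$, Lemma~\ref{lem:crit} gives
$b_0\ne c_0$ and $b_1\ne c_1$. Hence, for a suitable labelling
$\{x,y,z\}=\{a,b,c\}$, the pairs of the twins have one of four shapes:
\[
\text{D: }(x,x),(y,y);\quad \text{C: }(x,y),(y,x);\quad
\text{P: }(x,y),(y,z);\quad \text{E: }(x,y),(z,z).
\]
The state $a$ occurs in these pairs, since otherwise both twins would equal $1$
or both would equal $s$. Reversing both pairs preserves shapes C and E if the
labels $x,y$ are exchanged, and preserves shape P if $x,z$ are exchanged. We may
also reverse $(p,q)$. So we can assume that
\[
p=x\ \text{ or }\ p=q=z\quad\text{in shapes C and E},\qquad
p=x\ \text{ or }\ p=q=y\quad\text{in shape P}.
\]

\medskip\noindent\textbf{Shape D.}
Let $c$ be the twin with sections $(a,a)$. We are in the first two rows of the
table, and there is nothing to exclude.

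\medskip\noindent\textbf{Shape C.}
Here $a\in\{x,y\}$, so $x$ and $y$ differ in activity. We show that $p=x$ forces
$q=y$. This leaves $(p,q)=(x,y)$ or $(z,z)$, which is row C.

\emph{Type I.} We have $x\to y\to x$, and (R2) gives $x\to qyq^{-1}$. So $q$
commutes with $y$. By (R3), $a$ commutes with neither twin. In particular
$xy\ne yx$, so the twins $(x,y)$ and $(y,x)$ do not commute with each other
either. Hence $q=y$.

\emph{Type II.} We have $x\to q$, and $x^2\to y^2$ by (R1), so $q^2=y^2$. The
squares of the twins are $(xy,yx)$ and $(yx,xy)$. Their sections are active,
while those of $a^2=(x^2,q^2)$ are not. So if $q\ne y$, then $q$ and $y$ are the
twins, $x=a$, and $xy=yx$. Then $a=(a,q)$ commutes with the active element $y$,
contrary to (R3).

\medskip\noindent\textbf{Shape P.}
If $(p,q)=(x,y)$, then (R4) gives both $y\to x$ and $y\to z$, which is
impossible. We show that $y=a$ and that $(p,q)\ne(x,x)$. This leaves
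$(p,q)=(y,y)$ or $(x,z)$, which gives the rows P.

\emph{Type I.} We have $x\to y\to z$, and $pyp^{-1}\to qxq^{-1}$ by (R2). Since
$p\in\{x,y\}$, this means $\phi(p)z\phi(p)^{-1}=qxq^{-1}$. So $x$ and $z$ have
the same activity. They are therefore the twins, and $y=a$. If $a=(x,x)\sigma$,
the same equality reads $aza^{-1}=x$. But conjugation by $(x,x)\sigma$ preserves
the property of having $x$ as one of the two sections, and exactly one twin has
this property.

\emph{Type II.} By (R1), $xy\to yx$ and $y^2\to zx$. The domain of $\phi$
contains $xy$ and $p\in\{x,y\}$, so it contains $y$. Thus $zx=\phi(y)^2$ is
inactive, and again $y=a$. Suppose $a=(x,x)$. Then $x\to x$, and $x\to yxy^{-1}$
by (R2). So $xy=yx$, whence $y\to y$ and $y^2=zx$. It follows that the twins
$x,z$ commute and that their product $(y^2,zx)$ equals $a^2=(x^2,x^2)$. This
gives $z=x$, a contradiction.

\medskip\noindent\textbf{Shape E.}
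Let $e$ be the twin with sections $(x,y)$ and $d$ the twin with sections $(z,z)$.
First we observe that
\begin{equation}\label{eq:nonconj}
x\text{ and }y\text{ are not conjugate.}
\end{equation}
If $z\ne a$, they differ in activity. If $z=a$, then $\{x,y\}=\{d,e\}$. In type I
the element $e$ fixes the second level and $d=(a,a)$ does not. In type II the
element $d^2=(a^2,a^2)$ fixes the third level. The element $e^2=(xy,yx)$ does
not, because its section $ed=(xa,ya)$ has active sections. This proves
\eqref{eq:nonconj}. It follows that in type II
\begin{equation}\label{eq:de}
ed=(xz,yz)\ \ne\ (zy,zx)=de.
\end{equation}

\emph{The case $(p,q)=(x,z)$ is impossible.} In type I we have $xz\to yz$, and
$xz\to zx$ by (R1). In type II we have $x\to z$. Then $z\to z^{-1}yz$ by
\eqref{eq:de}, and $z\to zxz^{-1}$ by (R2) applied to $d$. In both types this
contradicts \eqref{eq:nonconj}.

\emph{If $(p,q)=(x,x)$, then $z=d$.} In type I, (R2) gives
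$xzx^{-1}\to xzx^{-1}$. Since also $xzx^{-1}\to yzy^{-1}$, the element $x^{-1}y$
commutes with $z$. If $z=e$, then $x^{-1}y$ is active, and (R3) contradicts
\eqref{eq:nonconj}. If $z=a$, then $d^{-1}e=(a^{-1}x,a^{-1}y)$ commutes with
$a=(x,x)\sigma$. Now (R3) gives $a^{-1}y=xa^{-1}$, again contrary to
\eqref{eq:nonconj}.

In type II we get $x\to x$, $xy=yx$ and $y\to y$ exactly as in shape P. By
\eqref{eq:de}, it follows that $z\ne a$ and that
$\phi(z)=x^{-1}yz=z(x^{-1}y)^{-1}$. If $z=e$, then $x^{-1}y=(a^{-1}d)^{\pm1}$ has
the form $(k,k)\sigma$. Comparing the sections at $0$ of the two expressions for
$\phi(z)$ gives $ky=xk^{-1}$. This is impossible, since $x$ and $y$ differ in
activity.

\emph{Finally, let $(p,q)=(x,y)$ or $(z,z)$.} Then one of $a^{-1}e$ and $a^{-1}d$
equals $\sigma$. By (R4), $\phi$ is an automorphism of $G$ that exchanges $x,y$
and fixes $z$. We exclude three situations.
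\begin{itemize}
\item Let $z=a$. Then $\phi$ exchanges $a^{-1}d$ and $a^{-1}e$, so both are
involutions. Hence $\sigma$ inverts their product $d^{-1}e$, that is, the two
sections of $d^{-1}e$ are mutually inverse. But these sections are the distinct
involutions $a^{-1}d$ and $a^{-1}e$.
\item Let $z=e$ and $(p,q)=(x,y)$, in type I. Then $d$ commutes with
$\sigma=e^{-1}a$. Applying $\phi$, we see that $a$ commutes with
$e^{-1}d=(x^{-1}e,y^{-1}e)$. These two sections differ in activity, contrary to
(R3).
\item Let $z=d$ and $(p,q)=(z,z)$, in type II. Then $d$ commutes with
$a=d\sigma$, and hence with $\phi(a)=e$. This contradicts \eqref{eq:de}.
\end{itemize}
With $b=d$ and $c=e$, the remaining automata form the two rows E. The first has
$z=d$ and the second has $z=e$.
\end{proof}

\subsection{Investigation of the listed automata}

We now prove essential freeness and identify the group for each listed automaton
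other than 891 and 2193. Whenever a model is given, essential freeness follows
from Lemma~\ref{lem:model}, and we identify $G$ with its image in $\Lambda$.

\medskip\noindent\textbf{Finite groups.}
Suppose each state has two equal sections. Then each state changes the letters in
a fixed set of positions. So $G$ is an elementary abelian $2$-group whose
nontrivial elements have no fixed points in $\partial T$. Its rank is $0$ for
automaton 1, it is $1$ for 1090, 1094, 5832, and it is $2$ for 730, 734.

With three distinct states, the rank is $2$ if one of $a,b,c,abc$ is trivial, and
$3$ otherwise. For 766, 770, 774 we have $b=1$. For 802, 806, 810 the earliest
letters changed by $a,c,b$ are the first, second and third, so the rank is $3$.
The complement of one of these six automata has rank $2$ exactly when $a=s$ or
$abc=s$. We have $a=s$ for 766, 802, and $abc=(abc,abc)\sigma=s$ for 774, 806.
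For 770, 810 we have $a\ne s$ and $abc=(a,a)\sigma\ne s$. Thus 2880, 2844, 2232,
2264 have rank $2$, and 2260, 2196 have rank $3$.

\medskip\noindent\textbf{Translations and reflections.}
Suppose $a=(p,q)\sigma$ with $p\ne q$, and each other state is inactive with equal
sections. Assign the weight $w_a=1$ to $a$, the weight $0$ to a trivial state,
and the weight $w_g=\pi w_h$ to $g=(h,h)$. Then $m=1$ and $v_g=w_g/(1-\pi w_p)$
solve \eqref{eq:base}, provided that $\pi(w_p+w_q)=2$. We choose $\pi$ as
follows.
\[
\begin{array}{l|c|l|l}
\text{automata}&\{w_p,w_q\}&\text{base}&\text{complements}\\ \hline
1091,\ 767&\{0,1\}&\pi=2&820,\ 2422\\
731,\ 768,\ 804&\{1,\pi\}&\pi=-2&824,\ 2394,\ 2358\\
771&\{0,\pi\}&\pi^2-2=0&2313\\
803&\{1,\pi^2\}&\pi^2+\pi+2=0&2426\\
807&\{\pi,\pi^2\}&\pi^2+2\pi+2=0&2277
\end{array}
\]
Each quadratic is irreducible over $\Q$. The product of its roots is $\pm2$, so
it has a root with $|\pi|<1$ in a finite extension of $\Q_2$. The group $G$ is
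isomorphic to the additive group spanned by the weights. This is $\Z$ in the
first two lines and $\Z^2$ in the others.

The complement is generated by the reflections $(1-\pi)^{-1}-v_g-\xi$. Its group
is $M\rtimes\{\pm1\}$, where $M$ is spanned by the differences $v_g-v_h$. In the
first two lines $M\cong\Z$, and we get $D_\infty$. In the others the differences
of weights include either $1,\pi$ or $1-\pi,\pi-\pi^2$, so $M\cong\Z^2$.

Automata 928 and 936 consist of the two states of 820 and of 824, respectively,
and a trivial state. So they too generate $D_\infty$ acting essentially freely.
Their complements 2874 and 2226 consist, up to symmetry, of the two states of 1091
and of 731, respectively, and the state $s$. Adding the reflection $\hat s$ to an
infinite cyclic group of translations again gives $D_\infty$.

\medskip\noindent\textbf{The rows P.}
Equation \eqref{eq:base} has the following solutions.
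\[
\begin{array}{c|r|r|l|c}
\text{automaton}&\pi&m&(v_a,v_b,v_c)&\text{complement}\\ \hline
919&2&-1&(-1,-2,0)&2887\\
865&-2&-1&(1/3,-2/3,4/3)&2861\\
924&2&3&(1,2,0)&2320\\
870&-2&1/3&(1/9,-2/9,4/9)&2294
\end{array}
\]
Three distinct rational maps of slope $1$ generate $\Z$. Three distinct rational
maps of slope $m\ne1$ generate $M\rtimes\langle m\rangle$, where $M\subset\Q$ is
the $\Z[m^{\pm1}]$-module spanned by the differences of their constant terms.
This module is free of rank one. So the automata on the left give $D_\infty$,
$D_\infty$, $BS(1,3)$, $BS(1,3)$. Their complements have slope $-m$ and give
$\Z$, $\Z$, $BS(1,-3)$, $BS(1,-3)$.

\medskip\noindent\textbf{821, 839, 930, 2374, 2388.}
Automaton 821 has the states $a=(b,a)\sigma$ and $b=(b,a)$. In base $t$ it has
the model $\hat a=u\xi+1$, $\hat b=u\xi$ of \cite{GNS}. These maps generate
\[
R\rtimes\langle u\rangle=\LL,\qquad\text{where }R=\F_2[u,u^{-1}].
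\]
This group contains $\sigma$ and $s$, which are the translations by $1$ and
$u^{-1}$. Up to symmetry, 930, 2388, 839 and 2374 consist of $a$, $b$ and one more
state, namely $1$, $s$, $\sigma b\sigma$ and $\sigma b$ respectively. This state
already lies in $G_{821}$, so the group and its action do not change.

\medskip\noindent\textbf{932, 2372.}
We use the folded coding. Automaton 932 has the model $\hat a=1-\xi$,
$\hat b=\xi$, $\hat c=-\xi$, which generates $D_\infty$. Automaton 2372 is
$a=(b,b)\sigma$, $b=(c,a)\sigma$, $c=(c,a)$, and it has the model
\[
\hat a=3\xi-1,\qquad \hat b=1-3\xi,\qquad \hat c=3\xi .
\]
Its group is generated by $\alpha=\xi+1$, $\beta=3\xi$ and $-\xi$. This is
$\Z[1/3]\rtimes\langle3,-1\rangle=BS(1,3)\rtimes(\Z/2\Z)$, where $-\xi$ inverts
$\alpha$ and commutes with $\beta$.

\medskip\noindent\textbf{846, 2240.}
The groups are given by Theorem~\ref{thm:quoted}. Essential freeness is an
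instance of a general fact on bireversible automata \cite{SVV}, and is seen as
follows. In both automata, for each $i$, the map $g\mapsto g_i$ permutes the six
symbols $a^{\pm1},b^{\pm1},c^{\pm1}$. The sections of words in these symbols are
computed by the rule $(gW)_i=g_iW_{g(i)}$. By induction on $n$, the map
$W\mapsto W_i$ permutes the finite set of words of length $n$. So $W$ is an
iterated section of $W_i$, and if $W_i$ represents $1$, then so does $W$. Now
apply Lemma~\ref{lem:crit}.

\subsection{Automata 891 and 2193}

Let $D\cong D_\infty$ be the group of the maps $u^k\xi$ and $u^k\bar\xi$,
$k\in\Z$, and put $\Gamma=R\rtimes D\le\Lambda$. The involution $\bar\xi$ inverts
the canonical generators $\xi+1$ and $u\xi$ of $\LL$. So $\Gamma$ is the group
$\LL\rtimes(\Z/2\Z)$ of Theorem~\ref{thm:main}.

\begin{proposition}
The groups $G_{891}$ and $G_{2193}$ act essentially freely, and both are
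isomorphic to $\Gamma$.
\end{proposition}

\begin{proof}
We use the twisted coding. Automaton 891 is $a=(c,c)\sigma$, $b=(c,c)$,
$c=(b,a)$. Put
\[
\hat a=\bar\xi+1,\qquad\hat b=\bar\xi,\qquad\hat c=u\bar\xi .
\]
Since $u\bar t=t$, the two sides of \eqref{eq:model} both equal $\bar t\xi+i+1$
for $a$, $\bar t\xi+i$ for $b$, and $t\xi+ui$ for $c$. So this is a model, and
its maps generate $\Gamma$.

Let $\nu=u^{-1}+1+u$, so that $\bar\nu=\nu$. The element $w=u/\nu$ satisfies
$w=t\bar w+1$, which says that $\hat s=\xi+w$ is a model of $s$. The elements
$A=sc$, $B=sb$, $C=sa$ satisfy
\[
A=(C,B)\sigma,\qquad B=(A,A)\sigma,\qquad C=(A,A).
\]
This is automaton 2193. It therefore has the model $\hat c\circ\hat s$,
$\hat b\circ\hat s$, $\hat a\circ\hat s$. After multiplying the coordinate by
$\nu$, these maps become
\begin{equation}\label{eq:2193}
A=u\bar\xi+1,\qquad B=\bar\xi+u^{-1},\qquad C=\bar\xi+1+u .
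\end{equation}
They lie in $\Gamma$, their linear parts generate $D$, and $BC=\xi+1$. The
conjugates of $BC$ generate all translations by elements of $R$. Hence $A,B,C$
generate $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:not}
The group $G_{2193}$ has no subgroup of index two isomorphic to $\LL_{2,2}$.
\end{corollary}

\begin{proof}
Let $H\le\Gamma$ be such a subgroup. It is normal, and its elements of finite
order form a subgroup. An element of $\Gamma\setminus\LL$ has finite order,
because its square is a translation. Its product with its conjugate by $u\xi$ is
an affine map of slope $u^{\pm2}$, which has infinite order. So $H\le\LL$, and
therefore $H=\LL$. But $\LL$ is generated by two elements, whereas $\LL_{2,2}$
maps onto $(\Z/2\Z)^3$.
\end{proof}

\subsection{Scale-invariant groups}

The trivial group is scale-invariant, and other finite groups are not. The groups
$F_3$ and $(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$ have Euler characteristics $-2$ and
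$-1/2$. Passing to a subgroup of finite index multiplies the Euler characteristic
by the index. So neither group is isomorphic to a proper subgroup of finite
index.

For the remaining groups we follow Nekrashevych and Pete
\cite[Theorem 1.1]{NP}. Each of them was obtained above in the form
$G=M\rtimes U$, where $M$ is $\Z$, $\Z^2$, $\Z[1/3]$ or $R$, and $U\le\Aut(M)$.
Let $\lambda$ be multiplication by $u+u^{-1}$ if $M=R$, and by $2$ otherwise. It
is injective and commutes with $U$. The subgroups $\lambda^kM$ have finite index
and trivial intersection.

The group $G$ acts on $M$ by affine maps and permutes the cosets of each
$\lambda^kM$. The stabilizer of a coset has finite index and is conjugate to
$\lambda^kM\rtimes U\cong G$. Since $U$ acts faithfully on $\lambda^kM$, an
element $g\ne1$ moves some point $r$ of any given coset. It then moves the smaller
coset $r+\lambda^lM$ for all large $l$. Enumerate the nontrivial elements of $G$,
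and choose a descending sequence of cosets so that the $j$-th element moves the
$j$-th coset. The stabilizers of these cosets form a descending sequence with
trivial intersection. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Formulas \eqref{eq:2193} locate the gap in \cite[Subsection 4.3]{GS}. It is shown
there that the conjugates of $A^2$ and $B^{-1}C$ by the powers of $y=B^{-1}A$ are
pairwise distinct commuting involutions. To obtain $\LL_{2,2}$ one needs them to
be linearly independent over $\F_2$, and they are not. Indeed, $y=u\xi$, while
$A^2$ and $B^{-1}C$ are the translations by $1+u$ and $u^{-1}+1+u$. Hence
\[
(A^2)^{y^{-1}}\,A^2\,(A^2)^{y}=(B^{-1}C)\,(B^{-1}C)^{y}.
\]

The lemmas of Section~\ref{sec:tools} hold for any number of states, so they
apply to the classification problem for four states posed in \cite{GS}. For three
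states, every solvable example turned out to have a model of dimension one. This
suggests the following question.

\begin{question}
Let a solvable group generated by a finite automaton over $\{0,1\}$ act
essentially freely on $\partial T$. Is the action conjugate to an action by
affine maps of a compact abelian group?
\end{question}

\end{document}
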